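# Heegaard quantum lens spaces are not crossed products: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajac, Matthes and Szymański showed that their quantum lens spaces are principal circle extensions of the mirror quantum sphere, but are not crossed products of it by ℤ. We give a short, self-contained proof, based on two Fredholm indices and a winding number. The proof shows more: these algebras are not isomorphic to the crossed product of any C\*-algebra by ℤ.

## 1. The theorem

Fix $p,q,\theta\in[0,1)$ and an integer $n\ge1$, and put $\omega=e^{2\pi i\theta}$. The Heegaard quantum sphere $A=C(S^3_{pq\theta})$ is the universal unital C\*-algebra generated by $a,b$ with

$$a^*a=paa^*+1-p,\qquad b^*b=qbb^*+1-q,$$
$$ab=\omega ba,\qquad ab^*=\bar\omega b^*a,\qquad (1-aa^*)(1-bb^*)=0.$$

The circle $\mathbb T=U(1)$ acts by $\alpha_\lambda(a)=\lambda a$ and $\alpha_\lambda(b)=\lambda b$. Write $A_k=\{x:\alpha_\lambda(x)=\lambda^kx\text{ for all }\lambda\}$.

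The quantum lens space $L=C(L^n_{pq\theta})$ is the subalgebra fixed by the $n$-th roots of unity. It is the closed span of the subspaces $A_{nk}$, and it carries the circle action $\beta_{\lambda^n}=\alpha_\lambda|_L$. This action is *principal* in Ellwood's sense [4] if the functions $\lambda\mapsto x\beta_\lambda(y)$, with $x,y\in L$, span a dense subspace of $C(\mathbb T,L)$.

Let $S\xi_k=\xi_{k+1}$ ($k\ge0$) be the unilateral shift and $\mathcal T=C^*(S)$ the Toeplitz algebra. Let $\sigma:\mathcal T\to C(\mathbb T)$ be the symbol map, whose kernel is the algebra $\mathcal K$ of compact operators. The mirror quantum sphere $C(S^2_{pq-})$ is

$$B=\{(x,y)\in\mathcal T\oplus\mathcal T:\ \sigma(x)(\zeta)=\sigma(y)(\bar\zeta)\text{ for all }\zeta\in\mathbb T\}.$$

Appendix B compares this with the presentation by generators that is also given in [5].

**Theorem.**

**(a)** *The action $\beta$ on $L$ is principal, and its fixed-point algebra is isomorphic to $B$.*

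**(b)** *There is no C\*-algebra $N$ and no action of $\mathbb Z$ on $N$ such that $L\cong N\rtimes\mathbb Z$ as C\*-algebras.*

### Previous work

Part (a), together with part (b) for $N=B$, is the main theorem of Hajac, Matthes and Szymański [5, Theorem 4.2]. They represent the modules $A_k$ by $q$-binomial idempotents obtained from Chern–Galois theory. They then construct a 1-summable Fredholm module and evaluate its pairing with these idempotents using Connes' index formula. It follows that $A_k$ is not free for $k\neq0$, whereas the spectral subspaces of a crossed product are free.

For $\theta=0$, Sheu [10] later represented these modules by elementary projections, using groupoids. Wagner [11] made a similar simplification over the Podleś sphere. Higher-dimensional spheres are treated in [6] and [10].

Arguments with spectral subspaces exclude isomorphisms that carry $\beta$ to the dual action. To exclude all isomorphisms with $B\rtimes\mathbb Z$, one can instead compare K-groups. That route uses the Mayer–Vietoris computation of $K_*(L)$ by Hajac, Rennie and Zieliński [7], the action of $\operatorname{Aut}(B)$ on $K_*(B)$, and the Pimsner–Voiculescu exact sequence.

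### What is new

The new contribution is the proof of (b) in Section 4. It uses no line bundles over $B$, no summable Fredholm modules, no cyclic index formula and no K-theory exact sequences. It needs no information about $B$ or its automorphisms, which is why it applies to every $N$. I have not found that stronger conclusion in the literature. For equivariant isomorphisms alone, the three-sentence remark ending Section 3 replaces the whole index computation of [5].

We use basic C\*-algebra and Fredholm theory, including Coburn's theorem [3]: for every isometry $w$ there is a \*-homomorphism $\mathcal T\to C^*(w)$ sending $S$ to $w$. We also use one textbook fact about rotation algebras, whose short proof is included in Appendix A.

## 2. Two isometries

We first remove $p$ and $q$ by the change of generators of [2, Theorem 2.8].

Suppose $x^*x=rxx^*+1-r$ with $0\le r<1$. Then $h=x^*x$ is invertible, so $x=wh^{1/2}$ for an isometry $w$. The equation becomes $h=1-r+rwhw^*$, which is solved uniquely by iteration. So the solutions $x$ correspond bijectively to the isometries $w$, through

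$$x=w_r:=w\Big((1-r)\sum_{k\ge0}r^kw^kw^{*k}\Big)^{1/2},\qquad 1-xx^*=\sum_{k\ge0}r^kw^k(1-ww^*)w^{*k}.\tag{1}$$

Write $a=s_p$ and $b=t_q$, and put $e=1-ss^*$ and $f=1-tt^*$. The defining relations of $A$ become

$$s^*s=t^*t=1,\qquad st=\omega ts,\qquad st^*=\bar\omega t^*s,\qquad ef=0.\tag{2}$$

Indeed, under either set of relations $|a|$ commutes with $b$ and $|b|$ commutes with $a$, so the commutation relations are equivalent. Given these, $e$ commutes with $t$ and $f$ commutes with $s$. The second formula in (1) then shows that $(1-aa^*)(1-bb^*)=0$ if and only if $ef=0$.

Both $s$ and $t$ lie in $A_1$. Put

$$z=st^*\in A_0,\qquad v=s^n\in A_n .$$

Then $z^*z=1-f$, $zz^*=1-e$ and $zv=\omega^nvz$.

Let $D\xi_k=\bar\omega^k\xi_k$, so that $SD=\omega DS$. By (2), $A$ has the following two representations.

| | $s$ | $t$ | $z$ | $v$ |
|---|---|---|---|---|
| $\pi_1$ | $SD$ | $D$ | $S$ (index $-1$) | $(SD)^n$ (index $-n$) |
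| $\pi_2$ | $D^*$ | $SD^*$ | $S^*$ (index $1$) | $D^{*n}$ (index $0$) |

## 3. Proof of (a)

**Principality.** This is the usual strong-grading argument (compare [6]). Since $ef=0$,

$$1=s^*s,\qquad 1=ss^*+(et)t^*.$$

Thus $1\in\operatorname{span}A_{-k}A_k$ for $k=\pm1$. Inserting these identities between the two factors gives the same for every $k\in\mathbb Z$, by induction.

Write $1=\sum_ix_iy_i$ with $x_i\in A_{-nk}$ and $y_i\in A_{nk}$. For $x\in L$ we get $\sum_i xx_i\beta_\lambda(y_i)=\lambda^kx$. These functions span a dense subspace of $C(\mathbb T,L)$.

**The fixed-point algebra.** Clearly $L^\beta=A_0$. The monomials $s^is^{*j}t^kt^{*l}$ span a dense subspace of $A$. By averaging, those with $i+k=j+l$ span a dense subspace of $A_0$. Such a monomial is a scalar multiple of $z^{*k}z^mz^{*m}z^l$, where $m=i+k$. Hence

$$A_0=C^*(1,z).\tag{3}$$

So $(\pi_1,\pi_2)$ maps $A_0$ onto the unital C\*-subalgebra of $B$ generated by $(S,S^*)$. This subalgebra contains $(1-SS^*,0)$ and $(0,1-SS^*)$, and therefore $\mathcal K\oplus\mathcal K$. It also maps onto $B/(\mathcal K\oplus\mathcal K)=C(\mathbb T)$, so it equals $B$.

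For injectivity, note that $e\,t^kt^{*l}s^is^{*j}f=t^kt^{*l}\,ef\,s^is^{*j}=0$, so $eAf=0$. Every irreducible representation $\rho$ of $A$ therefore kills $f$ or $e$. Then $\rho(z)$ is an isometry or a coisometry. By (3) and Coburn's theorem, $\rho|_{A_0}$ factors through $\pi_1|_{A_0}$ or $\pi_2|_{A_0}$. Irreducible representations separate the points of $A$, so $(\pi_1,\pi_2):A_0\to B$ is an isomorphism. ∎

**Remark (the equivariant case of (b)).** An isomorphism $L\cong N\rtimes\mathbb Z$ carrying $\beta$ to the dual action would give a unitary $u\in A_n$. The element $vu^*\in A_0$ would then have index $-n$ under $\pi_1$ and index $0$ under $\pi_2$. This is impossible, because the two symbols of a Fredholm pair in $B$ have opposite winding numbers.

## 4. Proof of (b)

The idea is classical. A circle-valued function on a lens space is null-homotopic on the Heegaard torus, so it cannot wind around a circle orbit lying in that torus.

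### Step 1. Every automorphism of $L$ preserves the torus

If $k\ge0$ and $x\in A_{nk}$, then $x=(xv^{*k})v^k\in A_0v^k$. Also $A_{-nk}=A_{nk}^*$. So by (3), the elements $z$ and $v$ generate $L$.

Let $J$ be the closed ideal of $L$ generated by the projections $1-s^ns^{*n}$ and $1-t^nt^{*n}$. These dominate $e$ and $f$, so $e,f\in J$. Both $\pi_1$ and $\pi_2$ map $J$ into $\mathcal K$, so $J\ne L$. Thus $Q=L/J$ is generated by the images $U,V$ of $z,v$, which are unitaries with $UV=\omega^nVU$.

The action $(s,t)\mapsto(\mu s,\nu t)$ of $\mathbb T^2$ preserves $L$ and $J$, and multiplies $U^jV^k$ by $\mu^{j+nk}\nu^{-j}$. Averaging over it gives a faithful tracial state $\tau$ on $Q$, with $\tau(U^jV^k)=0$ for $(j,k)\ne(0,0)$. (So $Q$ is the rotation algebra with its usual trace.)

Since $\tau$ is a faithful trace, every isometry in $Q$ is unitary. Hence $J$ contains $1-ww^*$ for *every* isometry $w\in L$. Its two generators have this form, so $J$ is the ideal generated by all such projections. Therefore every automorphism of $L$ preserves $J$ and descends to $Q$.

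### Step 2. Unitaries of $L$ are stably null-homotopic on the torus

Call invertible matrices $x,y$ over $Q$ *stably homotopic* if $x\oplus1$ and $y\oplus1$, with identity blocks of suitable sizes, are joined by a path of invertible matrices. We use the following fact from [9], proved in Appendix A.

**Lemma.** *Every invertible element of $Q$ is stably homotopic to $U^jV^k$ for some $j,k\in\mathbb Z$.*

Let $u\in L$ be unitary, and choose $j,k$ as in the Lemma for its image $\dot u\in Q$. Each $\pi_i$ induces a homomorphism from $Q$ to the Calkin algebra, and the Fredholm index is invariant under stable homotopy. The table in Section 2 gives

$$0=\operatorname{ind}\pi_1(u)=-j-nk,\qquad 0=\operatorname{ind}\pi_2(u)=j.$$

Hence $j=k=0$. So for some $d$ there is a path $(u_r)_{0\le r\le1}$ in $GL_d(Q)$ from $1$ to $\dot u\oplus1_{d-1}$.

### Step 3. The unitary of a crossed product must wind

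Suppose $L=N\rtimes\mathbb Z$, and let $\gamma$ be the dual circle action. The unit of $L$ is fixed by $\gamma$, so it lies in $N$. Hence $L$ contains the implementing unitary $u$, and $\gamma_\lambda(u)=\lambda u$.

By Step 1, $\gamma$ descends to a continuous action on $Q$. Apply it entrywise to the path from Step 2. The loops $\lambda\mapsto\gamma_\lambda(u_r)$ form a homotopy in $GL_d(Q)$ from the constant loop to the loop

$$\lambda\longmapsto\lambda\dot u\oplus1_{d-1}.$$

These two loops have different tracial winding numbers in the sense of de la Harpe and Skandalis [8]. Explicitly, put $\tau_d=\tau\otimes\operatorname{Tr}$, and consider the 1-form $\eta=\tau_d(g^{-1}\mathrm dg)$ on the open set $GL_d(Q)\subset M_d(Q)$. It is closed, because

$$\mathrm d\eta_g(x,y)=-\tau_d\big([g^{-1}x,\,g^{-1}y]\big)=0 .$$

It therefore has local primitives, so its integral over a continuous loop is defined and is invariant under homotopy of loops. The integral is $0$ over the constant loop and $\oint \mathrm d\lambda/\lambda=2\pi i$ over the other. This contradiction proves (b). ∎

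## Appendix A. Proof of the Lemma

The argument is the linearization of Atiyah and Bott [1], as adapted to crossed products by Pimsner and Voiculescu [9].

Stable homotopy classes form the abelian group $K_1(Q)$, in which $[xy]=[x\oplus y]=[x]+[y]$. Let $H$ be the subgroup generated by $[U]$ and $[V]$. We must show that $[x]\in H$ for each invertible $x\in Q$.

The action $\beta$ on $Q$ fixes $U$ and sends $V$ to $\lambda V$. Its fixed-point algebra is $R=C^*(U)$. This is $C(\mathbb T)$, since the $\mathbb T^2$-action makes the spectrum of $U$ rotation invariant. We use three elementary facts about the circle:

1. Invertible functions are dense in $R$.
2. Every invertible matrix over $R$ has class in $\mathbb Z[U]$, because $GL_d(\mathbb C)$ is connected and its fundamental group is generated by $\zeta\mapsto\zeta\oplus1$.
3. Every idempotent matrix over $R$ is similar to a constant diagonal one, because complex vector bundles on the circle are trivial.

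Approximate $x$ by a Laurent polynomial $\sum_{|i|\le m}g_iV^i$ with $m\ge1$, $g_i\in R$ and $g_m$ invertible. Multiplying by $g_m^{-1}$ on the left and $V^m$ on the right does not change the class modulo $H$. So we may assume

$$x=V^d+h_{d-1}V^{d-1}+\dots+h_0,\qquad h_i\in R .$$

Let $X\in M_d(R)$ be the companion matrix, with ones on the superdiagonal and last row $(-h_0,\dots,-h_{d-1})$. Then

$$(V1_d-X)\,(1,V,\dots,V^{d-1})^{\mathsf T}=(0,\dots,0,x)^{\mathsf T}.$$

Elementary row and column operations therefore show that $V1_d-X$ is invertible and has class $[x]$. With $T=V^{-1}X$, it remains to show that $[1-T]\in H$.

Since $\beta_\lambda(T)=\bar\lambda T$, the spectrum of $T$ is rotation invariant. It omits $1$, so it omits the whole unit circle. Let $P$ be the Riesz idempotent of $T$ for the exterior of that circle. The exterior is rotation invariant, so $\beta$ fixes $P$, that is, $P\in M_d(R)$. After conjugating $T$ by an element of $GL_d(R)$, we may assume that $P$ is constant and diagonal.

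The invertible matrices

$$(1-P)(1-rT)+P(r-T),\qquad 0\le r\le1,$$

join $1-P-PT$ to $1-T$. Finally,

$$(1-P-PT)(1-P+PV)=1-P-PTV.$$

The right side is fixed by $\beta$, so it is an invertible matrix over $R$ and has class in $\mathbb Z[U]$. The second factor on the left has class $(\operatorname{rank}P)[V]$. Hence $[1-T]\in H$. ∎

## Appendix B. The presentation of the mirror sphere

In [5], $C(S^2_{pq-})$ is described both as the fibre product $B$ and as the universal unital C\*-algebra generated by $C$ and self-adjoint $E,F$ with

$$C^*C=1-pE-F,\quad CC^*=1-E-qF,\quad EC=pCE,\quad CF=qFC,\quad EF=0.$$

*The two descriptions agree when $(p,q)\ne(0,0)$.* In the notation of (1), the relations are satisfied by

$$C=(S_p,S_q^*),\qquad E=(1-S_pS_p^*,0),\qquad F=(0,1-S_qS_q^*).$$

Here $S_r$ is a shift with nonzero weights, $S_r-S$ is compact, and $1-SS^*$ is the spectral projection of $1-S_rS_r^*$ at its isolated eigenvalue $1$. As in Section 3, these elements generate $B$.

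Now take any irreducible representation of the relations. If $p>0$ then $\ker E$ is a reducing subspace, and if $q>0$ then $\ker F$ is. Since $EF=0$, either $F=0$ or $E=0$. In the first case $C=w_p$ for an isometry $w$, and $E=1-CC^*$. In the second case $C^*=w_q$ and $F=1-C^*C$. By Coburn's theorem the representation factors through the one above, which is therefore faithful.

*When $p=q=0$, the fibre product must be taken as the definition.* In that case the matrix units $C=e_{21}$, $E=e_{11}$, $F=e_{22}$ satisfy the relations. Since $B$ has no two-dimensional irreducible representation, the universal algebra is then not isomorphic to the fixed-point algebra $A_0\cong B$. Part (b) holds for either algebra, since it holds for every $N$.
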